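\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wh}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Local well-posedness of the KP-I equation]
{An elementary proof of local well-posedness for the KP-I equation in $H^{1,0}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Peng and Wang that the equation
\[
\partial_tu+\partial_x^3u-\partial_x^{-1}\partial_y^2u+\partial_x(u^2/2)=0
\]
is locally well-posed for data with $\phi,\partial_x\phi\in L^2(\R^2)$.
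The cubic terms in the classical energy method are estimated by one
integration by parts in time and one inequality at fixed time.
No Bourgain spaces are used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the KP-I initial-value problem
\begin{equation}\label{eq:kp}
\begin{cases}
\partial_tu+\partial_x^3u-\partial_x^{-1}\partial_y^2u+\partial_x(u^2/2)=0,
\qquad (x,y)\in\R^2,\\
u(x,y,0)=\phi(x,y),
\end{cases}
\end{equation}
with data in the anisotropic Sobolev spaces
\[
H^{\sigma,0}=\{\phi\in L^2(\R^2):\
\norm{\phi}_{H^{\sigma,0}}=\norm{(1-\partial_x^2)^{\sigma/2}\phi}_{L^2}<\infty\}.
\]
We write $H^{\infty,0}=\bigcap_\sigma H^{\sigma,0}$. No regularity in $y$ is assumed.

Changing the sign of $\partial_x^{-1}\partial_y^2u$ gives the KP-II equation,
which can be solved by iteration in $L^2$ and in the scaling critical space
\cite{Bo,HHK}. For KP-I, Molinet, Saut and Tzvetkov \cite{MST1} showed that
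the flow map is not $C^2$ in any anisotropic Sobolev space, which rules out
iteration. Energy methods combined with Strichartz estimates give global
solutions in the second energy space (see \cite{Ke}) and local solutions in
$H^{s,0}$ for $s>3/2$ \cite{MST2}. Ionescu, Kenig and Tataru \cite{IKT} reached
the energy space by means of a trilinear convolution estimate and $X^{s,b}$
spaces on frequency dependent time intervals. With this method Guo, Peng and
Wang \cite{GPW} proved local well-posedness in $H^{1,0}$. Guo \cite{Guo} and
Kinoshita, Sanwal and Schippa \cite{KSS} later extended it to $s>1/2$.

The simplest earlier proof known to us is that of Guo and Molinet \cite{GM},
which gives unconditional well-posedness for $s>3/4$. It no longer constructs
the solution in short-time spaces. It still passes through Bourgain spaces on
short intervals, and it takes the trilinear estimate from \cite{IKT}. It also
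uses frequency envelopes, and a low frequency weight for differences of
solutions.

Our aim is to prove the $H^{1,0}$ theorem without these tools, in the
following form.

\begin{theorem}\label{thm}
There is an absolute constant $c>0$ such that the following holds. Let
$r\geq1$, $T=cr^{-24}$ and $B_r=\{\phi:\norm{\phi}_{H^{1,0}}\leq r\}$.

(a) For each $\phi\in B_r$, the problem \eqref{eq:kp} has exactly one solution
$u=S_T(\phi)$ in $C([-T,T]:H^{1,0})$. If $\sigma\geq1$ is real and
$\phi\in B_r\cap H^{\sigma,0}$, then $u\in C([-T,T]:H^{\sigma,0})$ and
\begin{equation}\label{eq:persist}
\sup_{|t|\leq T}\norm{u(t)}_{H^{\sigma,0}}\leq C_\sigma\norm{\phi}_{H^{\sigma,0}}.
\end{equation}
In particular, data in $B_r\cap H^{\infty,0}$ have a unique solution in
$C([-T,T]:H^{\infty,0})$.

(b) The map $S_T:B_r\to C([-T,T]:H^{1,0})$ is continuous. It is the only
continuous extension of its restriction to $B_r\cap H^{\infty,0}$.
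\end{theorem}

This contains \cite[Theorem 1.1]{GPW}, where $T$ likewise depends only on a
bound for $\norm{\phi}_{H^{1,0}}$. Uniqueness in $C([-T,T]:H^{1,0})$ was first
proved in \cite{GM}. We do not treat $s<1$, and we make no attempt to optimize
the exponent $24$.

Let us outline the argument. If $u$ is a solution, and $v$ and $z$ are the
difference and the mean of two solutions, then
\[
\frac{d}{dt}\norm{u_x}_{L^2}^2=-\int u_x^3\,dxdy,\qquad
\frac{d}{dt}\norm{v}_{L^2}^2=-\int v^2z_x\,dxdy.
\]
On each right-hand side there are three factors that are bounded in $L^2$.
Each factor solves the linear equation with a forcing term $\partial_xF$, and
$F\in L^1_tL^2$ as soon as the solutions lie in $L^1_tL^\infty$.
Proposition \ref{prop:tri} shows that this information alone controls the time
integral of such a product. For its proof we integrate by parts in time. This
gains the resonance function $\Omega$ and loses the largest $x$-frequency
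$\xi_*$. We are left with the multiplier $\xi_*/(\xi_*+|\Omega|)$, which we
show to be bounded on $L^2\times L^2\times L^2$. The bound in $L^1_tL^\infty$
follows from the decay of the linear flow.

Thus the energy estimates need no frequency localization, commutators or time
cutoffs. They also produce the solution, so no well-posedness theorem at higher
regularity is required. Apart from basic facts of Fourier analysis, we quote
only van der Corput's lemma and the one-dimensional Gagliardo--Nirenberg
inequality.

Several of the ideas come from earlier work. Lemma \ref{lem:fixed} is a
fixed-time counterpart of \cite[Lemma 5.1]{IKT} and \cite[Lemma 3.1]{GPW}, and
the splitting at the end of its proof corresponds to one in \cite{Guo}. The
variables $a,b,c$ in that proof extend to all level sets of $\theta$ the
parametrization of the KP-I resonances of Zakharov and Schulman \cite{ZS}.
Integration by parts in time is the normal form method \cite{Sh,BIT}; see
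\cite{KOY} for its use with fixed-time bounds on the line. The dispersive
estimate goes back to Saut \cite{Sa}, and its use on short intervals to Koch
and Tzvetkov \cite{KT} and Kenig \cite{Ke}. Proposition \ref{prop:Linf} is a
simple variant of the refined Strichartz estimates in \cite[Section 3]{GM}.
Continuity of the flow is obtained by nonlinear interpolation \cite{Ta,ABITZ},
a form of the Bona--Smith argument \cite{BS}. What we believe to be new is the
reduction of the problem to Proposition \ref{prop:tri}, together with the
direct proof of that proposition.

Section 2 fixes the notation. The trilinear estimates are in Section 3 and the
$L^1_tL^\infty$ bound is in Section 4. In Section 5 we deduce
Theorem \ref{thm} from two energy estimates. These are proved in Section 6,
using only Sections 2--4.

\section{Notation and Definitions}

We write $A\les B$ if $A\leq CB$ with an absolute constant $C$, and indicate
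any other dependence by a subscript. The norm of $L^p(\R^2)$ is
$\norm{\cdot}_p$. The letter $I$ denotes a compact time interval, and
$L^p_IX=L^p(I:X)$. The Fourier transform $\wh f(\zeta)$, $\zeta=(\xi,\mu)$, is
taken in $(x,y)$ only.

Let $\D=\{1,2,4,\dots\}$. Let $P_{\leq N}$ be the multiplier with symbol
$1_{\{|\xi|\leq N\}}$, let $P_{\leq\infty}=1$, and let $P_{>N}=1-P_{\leq N}$.
Put $P_1=P_{\leq1}$, and $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\in\D$, $N\geq2$.

Set
\[
\LL=\partial_t+\partial_x^3-\partial_x^{-1}\partial_y^2,\qquad
\omega(\zeta)=\xi^3+\mu^2/\xi,
\]
and let $W(t)$ be the multiplier with symbol $e^{it\omega}$. Suppose that
$u:I\to L^2$ is weakly continuous and that $\wh f$ is integrable on compact
subsets of $I\times\R^2$. The equation $\LL u=f$ means that, for all
$t_0,t\in I$,
\begin{equation}\label{eq:duhamel}
\wh u(t,\zeta)=e^{i(t-t_0)\omega}\wh u(t_0,\zeta)
+\int_{t_0}^te^{i(t-s)\omega}\wh f(s,\zeta)\,ds\quad\text{for a.e. }\zeta.
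\end{equation}
Since the line $\xi=0$ has measure zero, this is equivalent to
$\partial_x(u_t+u_{xxx}-f)=u_{yy}$ in the sense of distributions. If $u$ is
real and $f\in L^1_IL^2$, then $W(-t)u(t)$ is absolutely continuous in $L^2$,
and hence
\begin{equation}\label{eq:energy}
\norm{u(t)}_2^2=\norm{u(t_0)}_2^2+2\int_{t_0}^t\!\int_{\R^2}uf\,dxdyds.
\end{equation}

We treat \eqref{eq:kp} and its truncations together. For
$K\in\D\cup\{\infty\}$, a \emph{$K$-solution} on $I$ is a real function
$u\in C(I:L^2)$ such that
\begin{equation}\label{eq:K}
u=P_{\leq K}u,\qquad \LL u=-\tfrac12P_{\leq K}\partial_x(u^2).
\end{equation}
Here $u^2\in C(I:L^1)$, so \eqref{eq:duhamel} makes sense. The solutions of the
KP-I equation are the $\infty$-solutions. For $R\geq1$, we say that $u$ has
\emph{size $R$} if $\norm{u(t)}_{H^{1,0}}\leq R$ for all $t\in I$. When
$K<\infty$, every $K$-solution is continuous with values in each
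$H^{\sigma,0}$, and so has some finite size.

We shall use two standard inequalities in the variable $x$. Van der Corput's
lemma \cite[Chapter VIII, \S1.2]{St} states that if $\Phi$ is real and smooth,
$|\Phi'''|\geq\lambda>0$ on $[a,b]$, and $\psi$ is absolutely continuous, then
\begin{equation}\label{eq:vdc}
\Big|\int_a^be^{i\Phi}\psi\,d\xi\Big|\les
\lambda^{-1/3}\Big(|\psi(b)|+\int_a^b|\psi'|\,d\xi\Big).
\end{equation}
The Gagliardo--Nirenberg inequality \cite{Ni} states that, for integers $0<j<k$,
\[
\norm{g^{(j)}}_{L^{2k/j}(\R)}\les_k
\norm{g}_{L^\infty(\R)}^{1-j/k}\norm{g^{(k)}}_{L^2(\R)}^{j/k}.
\]
Applying it for each $y$, together with the Leibniz rule and H\"older's
inequality, we get
\begin{equation}\label{eq:moser}
\norm{\partial_x^k(f^2)}_2\les_k\norm{f}_\infty\norm{\partial_x^kf}_2,
\qquad k=0,1,2,\dots.
\end{equation}

\section{$L^2$ trilinear estimates}

Let $\Gamma=\{(\zeta_1,\zeta_2,\zeta_3)\in(\R^2)^3:\zeta_1+\zeta_2+\zeta_3=0\}$.
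We give it the measure $d\zeta_1d\zeta_2$, which is invariant under
permutations of the indices. On $\Gamma$ put
\[
\Omega=\omega(\zeta_1)+\omega(\zeta_2)+\omega(\zeta_3),\qquad
\xi_*=\max_j|\xi_j|.
\]

\begin{lemma}\label{lem:fixed}
Let $f_1,f_2,f_3\in L^2(\R^2)$ be nonnegative and let $\lambda>0$. Then
\begin{align}
\int_\Gamma\frac{\lambda}{\lambda+|\Omega|}\prod_{j=1}^3f_j(\zeta_j)
&\les\lambda^{1/2}\prod_{j=1}^3\norm{f_j}_2,\label{eq:fixa}\\
\int_\Gamma\frac{\xi_*}{\xi_*+|\Omega|}\prod_{j=1}^3f_j(\zeta_j)
&\les\prod_{j=1}^3\norm{f_j}_2.\label{eq:fixb}
\end{align}
\end{lemma}

\begin{proof}
By symmetry it is enough to integrate over $|\xi_1|\leq|\xi_2|\leq|\xi_3|$,
where $|\xi_3|\leq2|\xi_2|$. This region is covered, up to a null set, by the sets
\begin{equation}\label{eq:piece}
M/2<|\xi_1|\leq M,\qquad N/4<|\xi_2|,|\xi_3|\leq N,
\end{equation}
with $M,N\in2^\Z$ and $M\leq N$. Suppose for the moment that the $f_j$ are
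supported as in \eqref{eq:piece} and have norm one. Let $A(\lambda)$ be the
left-hand side of \eqref{eq:fixa}. We claim that
\begin{align}
A(\lambda)&\les(\lambda M/N)^{1/2}&&\text{for all }\lambda>0,\label{eq:A1}\\
A(N)&\les M^{-1/2}\log(2M)&&\text{if }M\geq1.\label{eq:A2}
\end{align}
The lemma follows by summation. For \eqref{eq:fixa} we sum \eqref{eq:A1} over
$M\leq N$. For \eqref{eq:fixb} we note that $\xi_*\leq N$ on \eqref{eq:piece},
and we sum \eqref{eq:A1} with $\lambda=N$ over $M<1$, and \eqref{eq:A2} over
$M\geq1$. In both cases the sum is bounded uniformly in $N$. The sum over $N$
is then handled by the Cauchy--Schwarz inequality, since both $f_2$ and $f_3$
are restricted to $N/4<|\xi|\leq N$.

To prove the claim, let $p=\xi_1\xi_2\xi_3$. For fixed $\xi_1,\xi_2$ we
parametrize the plane $\mu_1+\mu_2+\mu_3=0$ by
\[
\mu_1=\xi_1w,\qquad\mu_2=\xi_2(w+\theta\xi_3),\qquad\mu_3=\xi_3(w-\theta\xi_2).
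\]
Then $d\mu_1d\mu_2=|p|\,dwd\theta$. Since $\sum\xi_j=0$, we have
$\sum\xi_j^3=3p$ and $\sum\mu_j^2/\xi_j=-\theta^2p$, so that
\[
\Omega=p\,(3-\theta^2).
\]
The functions $g_j(\xi,w)=|\xi|^{1/2}f_j(\xi,\xi w)$ have norm one in
$L^2(\R^2)$. Define
\[
J(\theta)=\int_{\R^3}g_1(\xi_1,w)\,g_2(\xi_2,w+\theta\xi_3)\,
g_3(\xi_3,w-\theta\xi_2)\,d\xi_1d\xi_2dw.
\]
On \eqref{eq:piece}, $|p|$ is comparable to $MN^2$. Also
$|3-\theta^2|\geq d(\theta):=\big||\theta|-\sqrt3\big|$. Therefore
\begin{equation}\label{eq:AJ}
A(\lambda)\les\int_\R m_\lambda(\theta)J(\theta)\,d\theta,\qquad
m_\lambda(\theta)=\frac{M^{1/2}N}{1+\lambda^{-1}MN^2d(\theta)}.
\end{equation}
We need two bounds for $J$, namely
\begin{equation}\label{eq:J}
J(\theta)\leq|2\theta|^{-1/2},\qquad\norm{J}_{L^2(\R)}\les(M/N)^{1/2}.
\end{equation}

For the first bound, fix $\theta\neq0$ and substitute
\[
\xi_1=a-b,\qquad\xi_2=b-c,\qquad w=\theta(a+b).
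\]
The Jacobian has modulus $|2\theta|$. Moreover $\xi_3=c-a$,
$w+\theta\xi_3=\theta(b+c)$ and $w-\theta\xi_2=\theta(c+a)$. With
$h_j(a,b)=g_j(a-b,\theta(a+b))$ we obtain
\[
J(\theta)=|2\theta|\int_{\R^3}h_1(a,b)h_2(b,c)h_3(c,a)\,dadbdc
\leq|2\theta|\prod_{j=1}^3\norm{h_j}_2,
\]
by the Cauchy--Schwarz inequality in $b$ and then in $(a,c)$. Since
$\norm{h_j}_2=|2\theta|^{-1/2}$, the first bound follows.

For the second bound, let $G_j(\xi)=\norm{g_j(\xi,\cdot)}_{L^2(\R)}$. For fixed
$\xi_1,\xi_2$, the Cauchy--Schwarz inequality in $w$ gives
\begin{align*}
\int\Big(\int g_1g_2g_3\,dw\Big)^2d\theta
&\leq G_3(\xi_3)^2\iint g_1(\xi_1,w)^2g_2(\xi_2,w+\theta\xi_3)^2\,d\theta dw\\
&=|\xi_3|^{-1}G_1(\xi_1)^2G_2(\xi_2)^2G_3(\xi_3)^2.
\end{align*}
By Minkowski's inequality in $(\xi_1,\xi_2)$ we conclude that
\[
\norm{J}_{L^2}\les N^{-1/2}\norm{G_1}_{L^1}\norm{G_2}_{L^2}\norm{G_3}_{L^2}
\les(M/N)^{1/2}.
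\]

Now $\norm{m_\lambda}_{L^2}\les\lambda^{1/2}$, so \eqref{eq:AJ} and the second
bound in \eqref{eq:J} give \eqref{eq:A1}. For \eqref{eq:A2} we split the
integral in \eqref{eq:AJ} at $d(\theta)=M/N$. Where $d(\theta)\leq M/N$ we have
$|\theta|\geq\sqrt3-1$, hence $J\les1$. This part contributes
\[
\les\int_0^{M/N}\frac{M^{1/2}N}{1+MNs}\,ds=M^{-1/2}\log(1+M^2).
\]
Where $d(\theta)>M/N$ we use $m_N\leq M^{-1/2}/d$. This part contributes
\[
\les M^{-1/2}(M/N)^{-1/2}\norm{J}_{L^2}\les M^{-1/2}.
\]
This proves \eqref{eq:A2}.
\end{proof}

The following consequence is the only property of cubic terms that we shall need.

\begin{proposition}\label{prop:tri}
Assume $|I|\leq1$. For $j=1,2,3$, let $u_j:I\to L^2$ be weakly continuous and
satisfy $\LL u_j=\partial_xF_j$ with $F_j\in L^1_IL^2$. Assume also that
$u_1,u_2\in L^1_IL^\infty$. Then
\begin{equation}\label{eq:tri}
\Big|\int_I\int_{\R^2}u_1u_2u_3\Big|\les
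|I|^{1/2}\prod_{j=1}^3\norm{u_j}_{L^\infty_IL^2}
+\sum_{j=1}^3\norm{F_j}_{L^1_IL^2}\prod_{l\neq j}\norm{u_l}_{L^\infty_IL^2}.
\end{equation}
\end{proposition}

\begin{proof}
Multiply $\wh u_j$ and $\wh F_j$ by $\chi(\varepsilon\zeta)$, where
$\chi\in C_c^\infty(\R^2)$ and $0\leq\chi\leq\chi(0)=1$. This does not increase
the right-hand side. The left-hand side converges as $\varepsilon\to0$, by
dominated convergence, because $u_1,u_2\in L^2_IL^4$. We may therefore assume
that the Fourier supports lie in a fixed compact set. Then
\[
\int_I\int_{\R^2}u_1u_2u_3=(2\pi)^{-4}\int_\Gamma\int_Ih\,dt,\qquad
h=\prod_{j=1}^3\wh u_j(t,\zeta_j),
\]
and the integral converges absolutely.

Write $I=[t_0,t_1]$ and $\lambda=1/|I|$. We represent each $\wh u_j$ by the
right-hand side of \eqref{eq:duhamel}. Then, at almost every point of $\Gamma$,
the function $h$ is absolutely continuous in $t$ and
\[
|\partial_th-i\Omega h|\leq\xi_*q,\qquad
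q=\sum_{j=1}^3|\wh F_j(t,\zeta_j)|\prod_{l\neq j}|\wh u_l(t,\zeta_l)|.
\]
Integration over $I$ gives
\[
|\Omega|\Big|\int_Ih\,dt\Big|\leq|h(t_0)|+|h(t_1)|+\xi_*\int_Iq\,dt.
\]
To this we add the trivial inequality
$(\lambda+\xi_*)|\int_Ih|\leq(\lambda+\xi_*)\int_I|h|$, and we divide by
$\lambda+\xi_*+|\Omega|$. The result is
\[
\Big|\int_Ih\,dt\Big|\leq
\frac{|h(t_0)|+|h(t_1)|+\lambda\int_I|h|\,dt}{\lambda+|\Omega|}
+\frac{\xi_*}{\xi_*+|\Omega|}\int_I(|h|+q)\,dt.
\]
Now integrate over $\Gamma$ and apply Lemma \ref{lem:fixed} at each fixed time,
using \eqref{eq:fixa} for the first term and \eqref{eq:fixb} for the second.
Since $\lambda^{-1/2}=|I|^{1/2}\geq|I|$, we obtain \eqref{eq:tri}.
\end{proof}

\section{Short-time Strichartz estimates}

We begin with the linear flow.

\begin{lemma}\label{lem:lin}
For $N\in\D$, $t\neq0$ and any interval $I$,
\begin{align}
\norm{W(t)P_{\leq N}g}_\infty&\les N^{1/2}|t|^{-5/6}\norm{g}_1,\label{eq:disp}\\
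\Big\|\int_IW(-s)P_{\leq N}g(s)\,ds\Big\|_2
&\les N^{1/4}|I|^{7/12}\norm{g}_{L^\infty_IL^1},\label{eq:dual}\\
\norm{W(\cdot)P_{\leq N}\phi}_{L^1_IL^\infty}
&\les N^{1/4}|I|^{7/12}\norm{\phi}_2.\label{eq:str}
\end{align}
The same bounds hold with $P_N$ in place of $P_{\leq N}$.
\end{lemma}

\begin{proof}
Evaluating the Fresnel integral in $\mu$, we see that $W(t)P_{\leq N}$ is the
convolution with a constant multiple of
\[
|t|^{-1/2}\int_{-N}^N|\xi|^{1/2}e^{\frac{i\pi}4\operatorname{sgn}(t\xi)}\,
e^{i(t\xi^3+(x-y^2/(4t))\xi)}\,d\xi.
\]
The phase $t\xi^3+(x-y^2/(4t))\xi$ has third derivative $6t$. So
\eqref{eq:vdc}, applied on $[-N,0]$ and on $[0,N]$, gives \eqref{eq:disp}.

In \eqref{eq:dual} we may assume $g\in L^\infty_I(L^1\cap L^2)$, by
mollification in $(x,y)$ and Fatou's lemma on the Fourier side. By
\eqref{eq:disp}, the square of the left-hand side is
\[
\int_I\!\int_I\langle W(s'-s)P_{\leq N}g(s),g(s')\rangle\,dsds'
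\les N^{1/2}|I|^{7/6}\norm{g}_{L^\infty_IL^1}^2.
\]
Finally, \eqref{eq:str} follows from \eqref{eq:dual} by duality, and the bounds
for $P_N$ follow by subtraction.
\end{proof}

\begin{proposition}\label{prop:Linf}
Assume $|I|\leq1$ and $K\in\D\cup\{\infty\}$. Every $K$-solution $u$ of size
$R$ on $I$ belongs to $L^1_IL^\infty$, and
\[
\norm{u}_{L^1_IL^\infty}\les|I|^{1/6}R^3.
\]
\end{proposition}

\begin{proof}
Let $N\in\D$. If $N>K$, then $P_Nu=0$. Otherwise $\LL P_Nu=-P_N(uu_x)$.
Suppose that $uu_x=f+g$ with $f\in L^1_IL^2$ and $g\in L^\infty_IL^1$. Divide
$I$ into $N$ intervals $I'$ of equal length. On each of them use
\eqref{eq:duhamel}, starting from the left endpoint $t'$. By Minkowski's
inequality, \eqref{eq:str} and \eqref{eq:disp},
\[
\norm{P_Nu}_{L^1_{I'}L^\infty}\les
N^{1/4}|I'|^{7/12}\big(\norm{P_Nu(t')}_2+\norm{f}_{L^1_{I'}L^2}\big)
+N^{1/2}|I'|^{1/6}\norm{g}_{L^1_{I'}L^1}.
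\]
Here $|I'|=|I|/N$ and $\norm{P_Nu(t')}_2\les R/N$. Adding over the $N$
intervals, we get
\begin{equation}\label{eq:ref}
\norm{P_Nu}_{L^1_IL^\infty}\les|I|^{1/6}
\Big(N^{-1/3}\big(R+\norm{f}_{L^1_IL^2}\big)+N^{1/3}\norm{g}_{L^1_IL^1}\Big).
\end{equation}

We apply \eqref{eq:ref} twice. First take $f=0$ and $g=uu_x$, so that
$\norm{g(t)}_1\leq R^2$. Summing over $N\leq M$ gives
\[
\norm{P_{\leq M}u}_{L^1_IL^\infty}\les M^{1/3}R^2,\qquad M\in\D.
\]
Next, given $N$, choose $M\in\D$ with $M\leq N^{1/2}<2M$, and take
$f=(P_{\leq M}u)u_x$ and $g=(P_{>M}u)u_x$. Then
$\norm{f}_{L^1_IL^2}\les M^{1/3}R^3$ and $\norm{g(t)}_1\leq R^2/M$. Hence
\[
\norm{P_Nu}_{L^1_IL^\infty}\les|I|^{1/6}N^{-1/6}R^3,
\]
which is summable over $N\in\D$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We use Propositions \ref{prop:en} and \ref{prop:diff} below, and the constants
$c_k,c_*\in(0,1]$ that appear in them. Given $r\geq1$, let
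\[
R=3r,\qquad T=\tfrac12\min(c_1,c_*)R^{-24},\qquad I=[-T,T].
\]

\medskip
\noindent\emph{Step 1. The truncated problem.}
Let $\phi\in B_r$ and $K\in\D$. For an interval $I'\ni0$, consider on the real
functions in $C(I':P_{\leq K}L^2)$ the map
\[
\Phi u(t)=W(t)P_{\leq K}\phi
-\tfrac12W(t)\partial_x\int_0^tW(-s)P_{\leq K}(u(s)^2)\,ds.
\]
The function $\Phi u$ is real because $\omega$ is odd, and it is continuous in
$t$ by \eqref{eq:dual} on short subintervals. Again by \eqref{eq:dual},
\[
\norm{\Phi u-\Phi v}_{L^\infty_{I'}L^2}\les K^{5/4}|I'|^{7/12}
\norm{u+v}_{L^\infty_{I'}L^2}\norm{u-v}_{L^\infty_{I'}L^2}.
\]
Thus $\Phi$ is a contraction of the ball of radius $2r$ if $|I'|$ is small in
terms of $K$ and $r$. Its fixed point is a $K$-solution, whose $L^2$ norm is
conserved by Proposition \ref{prop:en}(a). Repeating the construction, we
obtain a $K$-solution $u^K$ for all times, with $u^K(0)=P_{\leq K}\phi$.

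If $u^K$ has size $3r$ on a subinterval of $I$ containing $0$, then
Proposition \ref{prop:en} with $k=1$ shows that it has size $2r$ there. Since
$\norm{u^K(t)}_{H^{1,0}}$ is continuous in $t$ and at most $r$ at $t=0$, the
function $u^K$ has size $2r$ on all of $I$. For any $k\geq1$, we can divide $I$
into $\lceil1/c_k\rceil$ intervals of length at most $c_kR^{-24}$. Applying
Proposition \ref{prop:en}(b) on each of them gives
\begin{equation}\label{eq:tameK}
\norm{\partial_x^ku^K}_{L^\infty_IL^2}\les_k\norm{\partial_x^k\phi}_2.
\end{equation}
In particular, the interval $I$ does not depend on $k$ or $K$.

\medskip
\noindent\emph{Step 2. Existence and uniqueness.}
By Proposition \ref{prop:diff}, the sequence $(u^K)_{K\in\D}$ is Cauchy in
$C(I:L^2)$. Let $u=S_T(\phi)$ be its limit. Then $(u^K)^2\to u^2$ in
$C(I:L^1)$, so the Fourier transforms of these squares converge uniformly and
we can pass to the limit in \eqref{eq:duhamel}. Hence $u$ solves \eqref{eq:kp}.
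By Fatou's lemma, $u$ has size $2r$ and inherits \eqref{eq:tameK}. Together
with Proposition \ref{prop:diff} for $K_1=K_2=\infty$, this shows that, for
$\phi,\psi\in B_r$ and $k\geq1$,
\begin{equation}\label{eq:two}
\norm{S_T(\phi)-S_T(\psi)}_{L^\infty_IL^2}\leq2\norm{\phi-\psi}_2,\qquad
\norm{\partial_x^kS_T(\phi)}_{L^\infty_IL^2}\les_k\norm{\partial_x^k\phi}_2.
\end{equation}

Any two solutions in $C(I:H^{1,0})$ have a common finite size $R'$. If they
have the same data, then Proposition \ref{prop:diff}, applied on consecutive
intervals of length at most $c_*(R')^{-24}$, shows that they coincide.

\medskip
\noindent\emph{Step 3. Regularity and continuous dependence.}
From now on we use only \eqref{eq:two}. Let $\sigma\geq1$, fix an integer
$k\geq\sigma+1$, and let $\phi\in B_r\cap H^{\sigma,0}$. For $M\in\D$ we
compare $S_T(\phi)$ with $S_T(P_{\leq M}\phi)$ and obtain
\begin{align*}
\norm{P_{>M}S_T(\phi)}_{L^\infty_IL^2}
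&\les_k\norm{P_{>M}\phi}_2+M^{-k}\norm{\partial_x^kP_{\leq M}\phi}_2\\
&\les\big\|\min(1,|\xi|/M)^k\,\wh\phi\,\big\|_2.
\end{align*}
For $N\in\D$, summing geometric series gives
\[
\sum_{M\in\D,\,M\geq N}M^{2\sigma}\min(1,|\xi|/M)^{2k}
\les_\sigma|\xi|^{2\sigma}\min(1,|\xi|/N)^2.
\]
The last two displays imply
\begin{equation}\label{eq:tail}
\sup_{t\in I}\norm{P_{>N}S_T(\phi)(t)}_{H^{\sigma,0}}\les_\sigma
\tau_N(\phi):=\big\||\xi|^\sigma\min(1,|\xi|/N)\,\wh\phi\,\big\|_2.
\end{equation}
The seminorm $\tau_N$ satisfies $\tau_N(\phi)\les\norm{\phi}_{H^{\sigma,0}}$,
and $\tau_N(\phi)\to0$ as $N\to\infty$ by dominated convergence.

Taking $N=1$ in \eqref{eq:tail} and $\psi=0$ in \eqref{eq:two}, we get
\eqref{eq:persist}. The functions $P_{\leq N}S_T(\phi)$ belong to
$C(I:H^{\sigma,0})$ and converge uniformly to $S_T(\phi)$ by \eqref{eq:tail}.
So $S_T(\phi)\in C(I:H^{\sigma,0})$, and part (a) is proved.

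For part (b), take $\sigma=1$. By \eqref{eq:two} and \eqref{eq:tail}, for
$\phi,\psi\in B_r$,
\begin{align*}
\norm{S_T(\phi)-S_T(\psi)}_{L^\infty_IH^{1,0}}
&\les N\norm{\phi-\psi}_2+\tau_N(\phi)+\tau_N(\psi)\\
&\les N\norm{\phi-\psi}_{H^{1,0}}+\tau_N(\phi).
\end{align*}
Letting $\psi\to\phi$ and then $N\to\infty$ shows that $S_T$ is continuous at
$\phi$. The extension is unique because $P_{\leq N}\phi\in B_r\cap H^{\infty,0}$
and $P_{\leq N}\phi\to\phi$ in $H^{1,0}$. \qed

\section{Energy Estimates}

It remains to prove the two propositions used above. For an interval $I$ with
$|I|\leq R^{-24}$ we put $\delta=|I|^{1/6}R^4\leq1$. By
Proposition \ref{prop:Linf}, every $K$-solution $u$ of size $R$ on $I$ satisfies
\begin{equation}\label{eq:small}
|I|^{1/2}+\norm{u}_{L^1_IL^\infty}\les\delta/R.
\end{equation}

\begin{proposition}\label{prop:en}
Let $K\in\D$ and let $u$ be a $K$-solution of size $R$ on $I$.

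(a) The norm $\norm{u(t)}_2$ is constant.

(b) For each integer $k\geq1$ there is $c_k\in(0,1]$, depending only on $k$,
such that if $|I|\leq c_kR^{-24}$ and $t_0\in I$, then
\[
\norm{\partial_x^ku}_{L^\infty_IL^2}\leq2\norm{\partial_x^ku(t_0)}_2.
\]
\end{proposition}

\begin{proof}
We may assume $|I|\leq R^{-24}$; for (a) this is achieved by subdividing $I$.
Since $u=P_{\leq K}u$, Bernstein's inequality in $x$ and \eqref{eq:small} show
that every $\partial_x^ju$ lies in $C(I:L^2)\cap L^1_IL^\infty$. This justifies
the computations below. By \eqref{eq:energy},
\begin{equation}\label{eq:Hk}
\norm{\partial_x^ku(t)}_2^2-\norm{\partial_x^ku(t_0)}_2^2
=-\int_{t_0}^t\!\int_{\R^2}\partial_x^ku\,\partial_x^{k+1}(u^2).
\end{equation}
For $k=0$ the right-hand side vanishes, which proves (a).

Let $k\geq1$ and expand by the Leibniz rule. The only term containing
$\partial_x^{k+1}u$ is $u\,\partial_x[(\partial_x^ku)^2]$, and we integrate it
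by parts. The right-hand side of \eqref{eq:Hk} becomes a linear combination of
\[
Q_j=\int_{t_0}^t\!\int_{\R^2}\partial_x^ju\;\partial_x^{k+1-j}u\;\partial_x^ku,
\qquad1\leq j\leq k.
\]
Let $E_j=\norm{\partial_x^ju}_{L^\infty_IL^2}$. We have
$\LL\partial_x^ju=\partial_xF_j$ with
$F_j=-\frac12P_{\leq K}\partial_x^j(u^2)$. By \eqref{eq:moser} and
\eqref{eq:small}, $\norm{F_j}_{L^1_IL^2}\les_j\delta E_j/R$. So
Proposition \ref{prop:tri} gives
\[
|Q_j|\les_k\frac\delta R\,E_jE_{k+1-j}E_k.
\]
H\"older's inequality on the Fourier side yields
$E_jE_{k+1-j}\leq E_1E_k\leq RE_k$. Therefore
\[
E_k^2\leq\norm{\partial_x^ku(t_0)}_2^2+C_k\delta E_k^2.
\]
Since $E_k<\infty$ and $\delta\leq c_k^{1/6}$, part (b) follows if $c_k$ is
small enough.
\end{proof}

\begin{proposition}\label{prop:diff}
There is an absolute constant $c_*\in(0,1]$ with the following property. For
$j=1,2$, let $K_j\in\D\cup\{\infty\}$ and let $u_j$ be a $K_j$-solution of size
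$R$ on $I$. If $|I|\leq c_*R^{-24}$ and $t_0\in I$, then
\[
\norm{u_1-u_2}_{L^\infty_IL^2}^2\leq2\norm{u_1(t_0)-u_2(t_0)}_2^2
+CR^2\big(K_1^{-1}+K_2^{-1}\big).
\]
\end{proposition}

\begin{proof}
Put $v=u_1-u_2$, $z=(u_1+u_2)/2$ and $\kappa=K_1^{-1}+K_2^{-1}$. Let
$V=\norm{v}_{L^\infty_IL^2}$, so that $V\leq2R$. By \eqref{eq:K},
\[
\LL v=\partial_x(e-zv),\qquad\LL z_x=\partial_xF,
\]
where
\[
e=\tfrac12\big(P_{>K_1}(u_1^2)-P_{>K_2}(u_2^2)\big),\qquad
F=-\tfrac12\sum_{j=1}^2P_{\leq K_j}(u_j\partial_xu_j).
\]
By \eqref{eq:small} we have $\norm{u_j\partial_xu_j}_{L^1_IL^2}\les\delta$, and
consequently
\[
\norm{e}_{L^1_IL^2}\les\kappa,\qquad
\norm{zv}_{L^1_IL^2}\les\delta V/R,\qquad
\norm{F}_{L^1_IL^2}\les\delta.
\]
In particular $\LL v\in L^1_IL^2$, so \eqref{eq:energy} applies. For almost
every $t$, both $v$ and $z$ lie in $H^{1,0}\cap L^\infty$, and we may integrate
by parts in $x$. This gives
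\[
\norm{v(t)}_2^2-\norm{v(t_0)}_2^2
=-\int_{t_0}^t\!\int_{\R^2}v^2z_x-2\int_{t_0}^t\!\int_{\R^2}e\,v_x.
\]
The last term is $O(\kappa R)$. The function $z_x$ is bounded by $R$ in $L^2$
and is weakly continuous, and $v\in L^1_IL^\infty$. So
Proposition \ref{prop:tri} applies to the triple $(v,v,z_x)$, and it gives
\[
\Big|\int_{t_0}^t\!\int_{\R^2}v^2z_x\Big|
\les|I|^{1/2}RV^2+(\kappa+\delta V/R)\,RV+\delta V^2
\les\delta V^2+\kappa R^2.
\]
We conclude that $V^2\leq\norm{v(t_0)}_2^2+C\delta V^2+C\kappa R^2$. It remains
to choose $c_*$ so that $Cc_*^{1/6}\leq1/2$.
\end{proof}

\end{document}
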